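\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\kk{\mathbb{K}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Det}{Det}

\title{Determinantal equations for Sinkhorn limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove the conjecture of Rowland and Wu, which predicts an explicit equation of degree $\binom{m+n-2}{m-1}$ for the entries of the Sinkhorn limit of a positive $m\times n$ matrix. More generally, for arbitrary row and column sums we construct a square matrix of linear forms whose determinant vanishes at a given entry of the limit and whose kernel, for generic data, determines the whole limit. We also obtain a non-zero equation for every positive matrix, including those for which the conjectured polynomial vanishes identically. Finally, we give determinantal formulas for the generic minimal polynomial in the case of symmetric matrices and in the case of tensors of any format.
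\end{abstract}

\section{Introduction}

A matrix with positive entries can be adjusted to prescribed row and column sums by rescaling its rows and its columns in turn. This procedure goes back to Kruithof's work on telephone traffic. It is known in statistics as iterative proportional fitting, and it is a standard algorithm for entropic optimal transport. Sinkhorn \cite{Si64,Si67} proved that it converges. The limit is easy to approximate, but the iteration gives no exact description of it. Since its entries are algebraic functions of the data, it is natural to ask for the equations they satisfy. We will look for them in the following form.

\begin{defn}
A \emph{determinantal equation} for a quantity $x_0$ is a square matrix $M(x)$, with entries polynomial in $x$, such that $\det M(x_0)=0$.
\end{defn}

For $2\times 2$ matrices the problem is elementary. Rescaling does not change the ratio $a_{11}a_{22}/(a_{12}a_{21})$, and a doubly stochastic $2\times2$ matrix is determined by its top-left entry $x$. Hence
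$$a_{12}a_{21}\,x^2=a_{11}a_{22}\,(1-x)^2 .$$
Nathanson \cite{Na19,Na20} treated this case and several families of $3\times3$ matrices, and asked for explicit limits of more general matrices. Two kinds of answers have been given.
\begin{itemize}
\item One can count the complex solutions of the scaling equations. They lie on a linear section of a Segre variety, which leads to the degree $\binom{m+n-2}{m-1}$; see \cite{ABB19}, \cite{STVR24} and \cite{Fa25}. This does not give the coefficients of the equation.
\item One can eliminate variables by computer. Ekhad and Zeilberger \cite{EZ19} did this for symmetric $3\times3$ matrices, and Rowland and Wu \cite{RW24} for arbitrary $3\times3$ matrices. From extensive numerical experiments, Rowland and Wu then conjectured a formula for all $m$ and $n$, in the case of constant row sums and constant column sums.
\end{itemize}
In this paper we prove their conjecture, of which we know no earlier proof. We then go beyond it in four directions: arbitrary row and column sums, matrices with vanishing minors, symmetric matrices, and tensors.

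The main idea is that the minors of a matrix with given row and column sums satisfy \emph{linear} relations whose coefficients depend only on these sums. Rescaling multiplies each minor by a monomial, so the relations become a square linear system in these monomials, and only one entry of the limit appears in its matrix. Related constructions occur in the theory of hyperplane arrangements. Varchenko \cite{Va11} attaches to each critical point of a master function an eigenvector made of rescaled minors, and diagonal matrices of ratios of minors appear in the contiguity relations of Goto and Matsumoto \cite{GM18}. Our proofs do not depend on these works. For tensors we combine the resultant matrices of Sturmfels and Zelevinsky \cite{SZ94} with the classical passage from resultant matrices to eigenvalue problems \cite[Ch.~3]{CLO05}.

In Section~\ref{sec:scalings} we fix the notation and state the conjecture. Section~\ref{sec:tools} contains the relations among minors (Lemma~\ref{lem:relations}) and an irreducibility criterion. In Section~\ref{sec:equation} we deduce the equation for arbitrary row and column sums (Theorem~\ref{thm:main}), the conjecture (Corollary~\ref{cor:RW}) and the degenerate case (Theorem~\ref{thm:degenerate}). Symmetric matrices and tensors are treated in Sections~\ref{sec:symmetric} and~\ref{sec:tensors} (Theorems~\ref{thm:symmetric} and~\ref{thm:tensor}). We finish with examples in Section~\ref{sec:examples} and some remarks in Section~\ref{sec:final}.

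\section{Scalings}\label{sec:scalings}

Let $\kk$ be a field of characteristic zero and let $A=(a_{ij})$ be an $m\times n$ matrix over $\kk$.

\begin{defn}
A \emph{scaling} of $A$ is a matrix $X=(u_ia_{ij}v_j)$ with $u_i,v_j\in\kk^*$. The \emph{margins} of a matrix are its row sums $r_1,\dots,r_m$ and its column sums $c_1,\dots,c_n$. We write $s=\sum_i r_i=\sum_j c_j$.
\end{defn}

Let $A$ be a positive real matrix, and let $r$ and $c$ be positive vectors with the same sum. By \cite{Si67}, there is exactly one positive scaling of $A$ with margins $(r,c)$, and it is the limit of the alternating rescaling. We denote it by $X(A;r,c)$ and call it the \emph{Sinkhorn limit}. Rows and columns can be permuted, so it suffices to study its top-left entry.

\begin{lem}\label{lem:continuity}
The matrix $X(A;r,c)$ depends continuously on the positive margins $(r,c)$.
\end{lem}

\begin{proof}
Take a sequence of margins converging to $(r,c)$. The corresponding Sinkhorn limits are bounded. Let $X'$ be an accumulation point. It has margins $(r,c)$, so the matrix $(X'_{ij}/a_{ij})$ has no zero row or column. This matrix is also non-negative and of rank at most one, hence it equals $(u_iv_j)$ with $u,v$ positive. By uniqueness, $X'=X(A;r,c)$.
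\end{proof}

\subsection{The conjecture of Rowland and Wu}

Let $D$ be the set of pairs $(R,C)$ with $R\subseteq\{2,\dots,m\}$, $C\subseteq\{2,\dots,n\}$ and $|R|=|C|$. It has
$$N=\binom{m+n-2}{m-1}$$
elements. We write $R+i$ and $R-i$ for adding a new element to $R$ and removing one from it, and $1R$ for $\{1\}\cup R$. The submatrix $A_{R,C}$ has its rows and columns in increasing order, and the empty determinant is $1$. For $\sigma=(R,C)\in D$ and $S\subseteq D$ put
$$\Delta_\sigma=\det A_{1R,1C},\qquad \Gamma_\sigma=a_{11}\det A_{R,C},\qquad
\mu(S)=\prod_{\sigma\in S}\Delta_\sigma\prod_{\sigma\in D\setminus S}\Gamma_\sigma .$$
If $i$ is the $p$-th smallest element of $R$, let $\eps(i,R)=(-1)^p$. Finally, let $r(R)=\sum_{i\in R}r_i$ and $c(C)=\sum_{j\in C}c_j$.

\begin{defn}\label{def:LW}
The matrices $L=L(r,c)$ and $W$ have rows and columns indexed by $D$. Their entries in row $(R,C)$ and column $(R',C')$ are the products of the sign and the value given in the following table. All other entries are zero.
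$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
(R',C') & \text{sign} & \text{value in }L & \text{value in }W\\ \hline
(R,\ C) & 1 & r(R)+c(C)-s & |R|(m+n)-mn\\
(R+i,\ C+j) & \eps(i,R')\,\eps(j,C') & 1 & m\\
(R-i,\ C-j) & -\eps(i,R)\,\eps(j,C) & r_ic_j & n\\
(R-i+i',\ C) & \eps(i,R)\,\eps(i',R') & r_i & n\\
(R,\ C-j+j') & \eps(j,C)\,\eps(j',C') & c_j & m
\end{array}
$$
Here $i'\notin R$ and $j'\notin C$. For $S\subseteq D$ we denote by $L_S$ and $W_S$ the principal submatrices indexed by $S$.
\end{defn}

\begin{conj}[Rowland--Wu \cite{RW24}]\label{conj:RW}
Let $A$ be a positive $m\times n$ matrix. The top-left entry $x$ of its Sinkhorn limit with row sums $1$ and column sums $m/n$ satisfies
$$\sum_{S\subseteq D}\det\!\Big(\frac1m W_S\Big)\,\mu(S)\,x^{|S|}=0 .$$
\end{conj}

\section{Algebraic tools}\label{sec:tools}

\subsection{Linear relations among minors}

The next lemma expresses the minors which avoid the first row and the first column in terms of those which contain both.

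\begin{lem}\label{lem:relations}
Let $X$ be any $m\times n$ matrix, with margins $(r,c)$. Define vectors $w,y\in\kk^D$ by $w_{R,C}=\det X_{R,C}$ and $y_{R,C}=\det X_{1R,1C}$. Then
$$r_1c_1\,w+L\,y=0 .$$
\end{lem}

\begin{proof}
Fix $(R,C)\in D$ and let $Y=X_{1R,1C}$. For $i\in 1R$ and $j\in 1C$ let $Y^{ij}$ be the signed cofactor of the entry $X_{ij}$ in $Y$. Thus
\begin{equation}\label{eq:cof}
Y^{11}=w_{R,C},\qquad Y^{ij}=\eps(i,R)\,\eps(j,C)\,y_{R-i,C-j}\quad (i\in R,\ j\in C).
\end{equation}
We compute three sums of cofactors.

Let $i\in R$. Replace the row of $Y$ with index $i$ by $(X_{i'j})_{j\in 1C}$, and add the resulting determinants over $i'=1,\dots,m$. By linearity we obtain the determinant in which that row is $(c_j)_{j\in1C}$. The term $i'=i$ is $y_{R,C}$, and the other terms with $i'\in1R$ vanish. Putting the rows of the remaining terms in increasing order, we get
\begin{equation}\label{eq:row}
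\sum_{j\in1C}c_jY^{ij}=y_{R,C}+\sum_{i'\notin 1R}\eps(i,R)\,\eps(i',R-i+i')\,y_{R-i+i',C}.
\end{equation}
The same argument for a column $j\in C$ gives
\begin{equation}\label{eq:col}
\sum_{i\in1R}r_iY^{ij}=y_{R,C}+\sum_{j'\notin 1C}\eps(j,C)\,\eps(j',C-j+j')\,y_{R,C-j+j'}.
\end{equation}
Next, append to $Y$ the row $i$ of $X$ as a last row and the column $j$ of $X$ as a last column, and add the determinants over all $1\le i\le m$ and $1\le j\le n$. The terms with $i\in1R$ or $j\in1C$ vanish. By linearity in the last row and then in the last column,
\begin{equation}\label{eq:border}
\sum_{i\notin1R,\ j\notin1C}\eps(i,R+i)\,\eps(j,C+j)\,y_{R+i,C+j}
=\det\begin{pmatrix}Y&(r_i)_{i\in1R}\\ (c_j)_{j\in1C}&s\end{pmatrix}
=s\,y_{R,C}-\sum_{i\in1R,\ j\in1C}r_ic_jY^{ij}.
\end{equation}
Finally, by inclusion and exclusion,
$$r_1c_1Y^{11}-\sum_{i\in1R,\ j\in1C}r_ic_jY^{ij}+\sum_{i\in R}r_i\sum_{j\in1C}c_jY^{ij}
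+\sum_{j\in C}c_j\sum_{i\in1R}r_iY^{ij}-\sum_{i\in R,\ j\in C}r_ic_jY^{ij}=0 .$$
Substitute \eqref{eq:border}, \eqref{eq:row}, \eqref{eq:col} and \eqref{eq:cof} in the four sums, in this order. The coefficient of $y_{R,C}$ becomes $r(R)+c(C)-s$, and the other coefficients are those of the last four lines of the table in Definition~\ref{def:LW}. The result is the row $(R,C)$ of the asserted identity.
\end{proof}

\subsection{An irreducibility criterion}

We will use the following lemma to show that our equations have the least possible degree.

\begin{lem}\label{lem:irreducible}
Let $a=(a_1,\dots,a_p)$ and $z=(z_1,\dots,z_q)$ be independent indeterminates, let $F=\QQ(a,z)$, and let $\varphi_1,\dots,\varphi_q,g\in\QQ[a,u_1,\dots,u_q]$. Let $\chi\in F[x]$ be monic, and suppose that
\begin{itemize}
\item every root of $\chi$ in $\overline F$ equals $g(a,u)$ for a solution $u\in\overline F^{\,q}$ of the system $\varphi_i(a,u)=z_i$, $1\le i\le q$;
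\item $\chi(0)\ne0$, and some irreducible polynomial of $\QQ[a,z]$ has exponent $\pm1$ in $\chi(0)$.
\end{itemize}
Then $\chi$ is irreducible over $F$.
\end{lem}

\begin{proof}
If $u$ is a solution, then $\QQ(a,u)$ contains $F$, which has transcendence degree $p+q$. So the $p+q$ elements $a,u$ are algebraically independent. For two solutions $u,u'$ there is therefore an isomorphism $\QQ(a,u)\to\QQ(a,u')$ which fixes $a$ and sends $u$ to $u'$. It fixes $F$ and sends $g(a,u)$ to $g(a,u')$. Thus all roots of $\chi$ have the same minimal polynomial $\psi$ over $F$, and $\chi=\psi^k$. Now $\chi(0)=\psi(0)^k$ forces $k=1$.
\end{proof}

\section{The determinantal equation}\label{sec:equation}

Let $\Delta$ and $\Gamma$ be the diagonal matrices with entries $\Delta_\sigma$ and $\Gamma_\sigma$, and consider the $N\times N$ matrix
$$M(x)=r_1c_1\,\Gamma+x\,L\,\Delta .$$
Note that $\Gamma$ and $\Delta$ depend only on $A$, while $L$ depends only on the margins.

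\begin{thm}\label{thm:main}
Let $X=(u_ia_{ij}v_j)$ be a scaling of $A$ with margins $(r,c)$, and let $\xi_{R,C}=\prod_{i\in R}u_i\prod_{j\in C}v_j$. Then $M(X_{11})\,\xi=0$. In particular, $X_{11}$ is a root of
\begin{equation}\label{eq:main}
\det M(x)=\sum_{S\subseteq D}(r_1c_1)^{N-|S|}\,\det(L_S)\,\mu(S)\,x^{|S|}.
\end{equation}
\end{thm}

\begin{proof}
With the notation of Lemma~\ref{lem:relations}, for every $\sigma\in D$ we have
$$a_{11}w_\sigma=\Gamma_\sigma\xi_\sigma,\qquad a_{11}y_\sigma=a_{11}u_1v_1\Delta_\sigma\xi_\sigma=X_{11}\Delta_\sigma\xi_\sigma .$$
Hence $M(X_{11})\xi=a_{11}(r_1c_1w+Ly)=0$. Since $\xi_{\emptyset,\emptyset}=1$, the determinant vanishes. The column $\sigma$ of $M(x)$ is the sum of $r_1c_1\Gamma_\sigma$ times the unit vector with index $\sigma$ and $x\Delta_\sigma$ times the column $\sigma$ of $L$. Expanding the determinant by linearity in the columns gives \eqref{eq:main}.
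\end{proof}

\begin{cor}\label{cor:RW}
Conjecture~\ref{conj:RW} holds for all $m$ and $n$.
\end{cor}

\begin{proof}
Take $r_i=1$ and $c_j=m/n$, so that $s=m$. In the order of the table in Definition~\ref{def:LW}, the values in $\frac nmL$ are
$$\frac{|R|(m+n)-mn}{m},\qquad \frac nm,\qquad 1,\qquad \frac nm,\qquad 1 .$$
Let $G$ be the diagonal matrix with entries $(n/m)^{|R|}$. Conjugation by $G$ multiplies the second value by $m/n$ and the third by $n/m$, and leaves the others unchanged. So $G(\frac nmL)G^{-1}=\frac1mW$, and the matrices $\frac nmL$ and $\frac1mW$ have the same principal minors. It remains to divide \eqref{eq:main} by $(r_1c_1)^N=(m/n)^N$.
\end{proof}

We will see in Corollary~\ref{cor:minimal} that \eqref{eq:main} is irreducible for generic data. For special $A$, on the other hand, it may carry no information: it is the zero polynomial as soon as $\Delta_\sigma=\Gamma_\sigma=0$ for some $\sigma$. The linear system can still be used in this situation. Let $A$ be positive, and put
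$$D_A=\{\sigma\in D:\Delta_\sigma\ne0\},\qquad S_0=\{\sigma\in D_A:\Gamma_\sigma=0\}.$$
With a new variable $t$, define
$$Q(t,x)=x^{-|S_0|}\,\det\Big(\big((r_1+t)(c_1+t)\,\Gamma+x\,(L-tI)\,\Delta\big)_{D_A}\Big).$$
The columns indexed by $S_0$ are divisible by $x$. So $Q$ is a polynomial, of degree at most $|D_A\setminus S_0|$ in $x$.

\begin{thm}\label{thm:degenerate}
For every positive matrix $A$ and all positive margins $(r,c)$, the polynomial $Q$ is non-zero. Let $Q_0(x)$ be the coefficient of the lowest power of $t$ which occurs in $Q$. Then the top-left entry of $X(A;r,c)$ is a root of $Q_0$. In particular, its degree over $\QQ(A,r,c)$ is at most
$$\#\{(R,C)\in D:\ \det A_{R,C}\neq0 \text{ and } \det A_{1R,1C}\ne0\}.$$
\end{thm}

\begin{proof}
Expanding as in \eqref{eq:main}, we find
$$Q(t,0)=\big((r_1+t)(c_1+t)\big)^{|D_A\setminus S_0|}\,\det(L_{S_0}-tI)\prod_{\sigma\in S_0}\Delta_\sigma\prod_{\sigma\in D_A\setminus S_0}\Gamma_\sigma ,$$
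which is a non-zero polynomial in $t$. For $t\ge0$ increase $r_1$ and $c_1$ by $t$, and let $x(t)>0$ be the top-left entry of the corresponding Sinkhorn limit. The numbers $r_1$ and $c_1$ enter $L$ only through $s$, so $L$ is replaced by $L-tI$.

In the matrix of Theorem~\ref{thm:main}, a column with $\Delta_\sigma=0$ is zero off the diagonal. Hence the rows indexed by $D_A$ involve only the coordinates of $\xi$ indexed by $D_A$. These include $\xi_{\emptyset,\emptyset}=1$, so $Q(t,x(t))=0$. Divide by the lowest power of $t$ in $Q$ and let $t$ tend to $0$. By Lemma~\ref{lem:continuity} we obtain $Q_0(x(0))=0$.
\end{proof}

\section{The special case of symmetric matrices}\label{sec:symmetric}

Let $A$ be a positive symmetric $n\times n$ matrix, and let $c=r$. By uniqueness, the Sinkhorn limit is symmetric. Replacing $u_i$ and $v_i$ by $\sqrt{u_iv_i}$, we can write it as $(u_ia_{ij}u_j)$, where
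\begin{equation}\label{eq:sym}
u_i\sum_{k=1}^n a_{ik}u_k=r_i\qquad(1\le i\le n).
\end{equation}
In this case a much smaller matrix suffices. Let $B(t)$ be the square matrix indexed by the $2^{n-1}$ subsets of $\{2,\dots,n\}$ whose entry in row $J$ and column $J'$ is
$$
\begin{cases}
r_1\det A_{J,J}-t^2\det A_{1J,1J}&\text{if }J'=J,\\
t\,\eps(k,J')\,\det A_{1J,J'}&\text{if }J'=J+k,\\
t\,\eps(i,J)\,r_i\det A_{1J',J}&\text{if }J'=J-i,\\
0&\text{otherwise.}
\end{cases}
$$
Conjugation by $\diag((-1)^{|J|})$ changes $t$ into $-t$. So $\det B(t)=P(t^2)$ for a polynomial $P$.

\begin{thm}\label{thm:symmetric}
If $u$ satisfies \eqref{eq:sym}, then $\det B(u_1)=0$. Hence the top-left entry $x$ of the Sinkhorn limit satisfies $P(x/a_{11})=0$. If the $a_{ij}=a_{ji}$ and the $r_i$ are independent indeterminates, then $P$ is irreducible of degree $2^{n-1}$ over $\QQ(A,r)$.
\end{thm}

\begin{proof}
Write $u_I=\prod_{i\in I}u_i$ for $I\subseteq\{1,\dots,n\}$. Multiplying \eqref{eq:sym} by $u_{I-i}$ gives
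\begin{equation}\label{eq:straighten}
r_i\,u_{I-i}=\sum_{k=1}^n a_{ik}\,u_ku_I\qquad(i\in I).
\end{equation}
Take $I=1J$, and let $\kappa_i$ be the cofactor of $a_{i1}$ in $A_{I,I}$. Thus $\kappa_1=\det A_{J,J}$, and $\kappa_i=\eps(i,J)\det A_{I-i,J}$ for $i\in J$. The sum $\sum_{i\in I}\kappa_ia_{ik}$ is the determinant of $A_{I,I}$ with its first column replaced by $(a_{ik})_{i\in I}$. It equals $\det A_{I,I}$ if $k=1$, it is zero if $k\in J$, and it equals $-\eps(k,J+k)\det A_{I,J+k}$ if $k\notin I$. Multiplying \eqref{eq:straighten} by $\kappa_i$ and adding over $i\in I$, we therefore obtain the row $J$ of the identity
\begin{equation}\label{eq:Beta}
B(u_1)\,\eta=0,\qquad \eta=(u_J)_{J\subseteq\{2,\dots,n\}} .
\end{equation}
Since $u_\emptyset=1$, this proves the first two assertions.

Now let the data be generic, let $F=\QQ(A,r)$, and let $\mathcal A$ be the quotient of $F[u_1,\dots,u_n]$ by the equations \eqref{eq:sym}. These have no solution at infinity: a non-zero common zero of their left-hand sides, with support $I$, would give a vector in the kernel of $A_{I,I}$. By B\'ezout's theorem, $\dim_F\mathcal A=2^n$. Since $A_{I,I}$ is invertible, \eqref{eq:straighten} expresses each $u_ku_I$ with $k\in I$ as a combination of squarefree monomials. So the span of the squarefree monomials is an ideal containing $1$, and they form a basis of $\mathcal A$.

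This basis consists of the coordinates of $\eta$ and of $u_1\eta$, and \eqref{eq:Beta} holds in $\mathcal A$. Hence multiplication by $u_1$ is given by the block companion matrix of the quadratic matrix polynomial $B(t)$. Its characteristic polynomial is
$$\chi(t)=\pm\frac{\det B(t)}{\prod_J\det A_{1J,1J}},\qquad\text{and}\qquad
\chi(0)=\pm\, r_1^{\,2^{n-1}}\prod_J\frac{\det A_{J,J}}{\det A_{1J,1J}} .$$
The roots of $\chi$ are the values of $u_1$ at the solutions of \eqref{eq:sym}. The only minor in the last product which is divisible by $a_{11}$ is $a_{11}$ itself, so $a_{11}$ has exponent $-1$ in $\chi(0)$. By Lemma~\ref{lem:irreducible}, $\chi$ is irreducible of degree $2^n$. It follows that $P$ is irreducible of degree $2^{n-1}$.
\end{proof}

\section{Tensors}\label{sec:tensors}

Let $T=(T_i)$ be a tensor of format $n_1\times\dots\times n_d$, where $i=(i_1,\dots,i_d)$, $d\ge2$ and $n_k\ge2$. A \emph{scaling} of $T$ is a tensor
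$$X_i=T_i\,u_i,\qquad u_i=u^{(1)}_{i_1}\cdots u^{(d)}_{i_d},\qquad u^{(k)}_j\neq 0 .$$
Its \emph{margins} are the slice sums $z^{(k)}_j=\sum_{i_k=j}X_i$, and $s$ denotes the sum of all entries. A positive tensor has a unique positive scaling with given positive margins, provided that these have the same total in each direction \cite{FL89}. Put
$$\rho=\sum_k(n_k-1),\qquad e=\frac{\rho!}{\prod_k(n_k-1)!},\qquad e_k=\frac{n_k-1}{\rho}\,e .$$

\subsection{Multilinear resultants}

We recall two known results, in which directions of size $1$ are also allowed. Let $U$ be the polynomial ring in the $u^{(k)}_j$, graded by the degrees in the $d$ groups of variables. Let $\one=(1,\dots,1)$, and define $\nu$ by $\nu_k=\sum_{l<k}(n_l-1)$. Then $\dim U_\nu=e$ and $\dim U_{\nu+\one}=(\rho+1)e$. For multilinear forms $g_0,\dots,g_\rho\in U_\one$ let $\Syl(g_0,\dots,g_\rho)$ be the square matrix, in monomial bases, of the map
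$$U_\nu^{\,\rho+1}\longrightarrow U_{\nu+\one},\qquad (h_0,\dots,h_\rho)\longmapsto\sum_\alpha h_\alpha g_\alpha .$$

\medskip\noindent
\textbf{(R1)} (\cite{SZ94}; see also \cite[Ch.~13, \S2]{GKZ94}.) The determinant of $\Syl(g_0,\dots,g_\rho)$ is the resultant $\Res(g_0,\dots,g_\rho)$. That is, it is an irreducible polynomial in the coefficients, and it vanishes exactly when the $g_\alpha$ have a common zero in $\prod_k\PP^{n_k-1}$ over $\overline\kk$.

\medskip
In particular, $\Res$ has degree $e$ in each $g_\alpha$, and replacing the $g_\alpha$ by linear combinations with matrix $G$ multiplies it by $(\det G)^e$.

Let $\ell_0=\sum_iT_iu_i$, and let $\ell_1,\dots,\ell_\rho$ be the slice forms $\sum_{i_k=j}T_iu_i$ with $1\le k\le d$ and $2\le j\le n_k$. Let $z_0=s$, and let $z_1,\dots,z_\rho$ be the corresponding margins. They determine the remaining margins $z_1^{(k)}$, so the scaling equations are $\ell_\alpha(u)=z_\alpha$ for $0\le\alpha\le\rho$. Put
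$$E(T)=\Res(\ell_0,\dots,\ell_\rho).$$
A \emph{box} is a product $I=I_1\times\dots\times I_d$ of non-empty sets $I_k\subseteq\{1,\dots,n_k\}$. Let $\Det T_I$ be the hyperdeterminant of the subtensor $T_I$. It is the irreducible equation of the locus where the multilinear form of $T_I$ is singular at some point of the corresponding product of projective spaces, if this locus is a hypersurface, and it is $1$ otherwise. For a single entry it is that entry, and for a square matrix it is the determinant. The non-constant $\Det T_I$ are pairwise non-proportional, since each involves exactly the entries in its box.

\medskip\noindent
\textbf{(R2)} (\cite[Ch.~10, Th.~1.2]{GKZ94}, for the Segre variety, which is smooth.) One has $E(T)=\pm\prod_I\Det T_I$, where $I$ runs over all boxes.

\subsection{The equation}

Suppose that $E(T)\ne0$. Let $b$ be the column vector of the $e$ monomials of degree $\nu$. For every $g\in U_\one$, there are by (R1) unique $e\times e$ matrices $M_\alpha(g)$ over $\kk$ such that
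\begin{equation}\label{eq:Malpha}
g\,b=\sum_{\alpha=0}^\rho\ell_\alpha\,M_\alpha(g)\,b .
\end{equation}
They are obtained by solving a linear system which does not involve the margins. We define
$$M(g;z)=\sum_{\alpha=0}^\rho z_\alpha M_\alpha(g).$$
For a box $I$ let $\delta(I)=\#\{k:1\notin I_k\}$. Thus $\delta(I)=0$ means that $I$ contains the corner $\one$.

\begin{thm}\label{thm:tensor}
Suppose that $E(T)\ne0$, and that $s$ and all the margins $z^{(k)}_j$ are non-zero.
\begin{enumerate}
\item[(a)] Let $g=\sum_i\gamma_iT_iu_i$ with $\gamma_i\in\kk$. The eigenvalues of $M(g;z)$ are exactly the numbers $\sum_i\gamma_iX_i$, where $X$ runs over the scalings of $T$ over $\overline\kk$ with the given margins.
\end{enumerate}
Now let the $T_i$ and $z_0,\dots,z_\rho$ be independent indeterminates, let $g=T_\one u_\one$, and let $\chi(x)=\det(xI-M(g;z))$.
\begin{enumerate}
\item[(b)] Up to a non-zero rational constant,
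$$\chi(0)=T_\one^{\,e}\ \prod_{k=1}^d\big(z_1^{(k)}\big)^{e_k}\ \prod_I(\Det T_I)^{\delta(I)-1}.$$
\item[(c)] The product $\chi(x)\prod_{\delta(I)=0}\Det T_I$ is a polynomial in $x$, $T$ and $z$.
\item[(d)] The polynomial $\chi$ is irreducible over $\QQ(T,z)$. It is therefore the minimal polynomial of the corner entry $X_\one$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $h_\alpha=\ell_\alpha-(z_\alpha/s)\,\ell_0$ for $1\le\alpha\le\rho$. Then $\Res(\ell_0,h_1,\dots,h_\rho)=E(T)$, and \eqref{eq:Malpha} gives
$$(x\ell_0-sg)\,b=\ell_0\,\big(xI-M(g;z)\big)\,b-s\sum_{\alpha\ge1}h_\alpha M_\alpha(g)\,b .$$
So $\Syl(x\ell_0-sg,h_1,\dots,h_\rho)$ is the product of $\Syl(\ell_0,h_1,\dots,h_\rho)$ and a block triangular matrix. The diagonal blocks of the latter are the transpose of $xI-M(g;z)$ and identity matrices. Hence
\begin{equation}\label{eq:res}
\Res(x\ell_0-sg,h_1,\dots,h_\rho)=E(T)\,\det\big(xI-M(g;z)\big).
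\end{equation}

(a) Let $u$ define a scaling with the given margins. Evaluating \eqref{eq:Malpha} at $u$ shows that $b(u)\neq 0$ is an eigenvector of $M(g;z)$ with eigenvalue $g(u)=\sum_i\gamma_iX_i$.

Conversely, let $x$ be an eigenvalue. By \eqref{eq:res} and (R1), the forms $x\ell_0-sg,h_1,\dots,h_\rho$ have a common zero $u$. If $\ell_0(u)=0$, then all $\ell_\alpha$ vanish at $u$, which contradicts $E(T)\ne0$. So we can rescale $u^{(1)}$ to get $\ell_0(u)=s$. Then $\ell_\alpha(u)=z_\alpha$ for all $\alpha$, and $g(u)=x$. No $u^{(k)}_j$ is zero, because no margin is zero.

(b) Let $\Res_k$ be the resultant of $\rho$ multilinear forms restricted to the divisor $u^{(k)}_1=0$. By (R1) it is irreducible, of degree $e_k$ in each form. We claim that, up to a non-zero constant,
\begin{equation}\label{eq:poisson}
\Res(u_\one,g_1,\dots,g_\rho)=\prod_{k=1}^d\Res_k(g_1,\dots,g_\rho).
\end{equation}
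Indeed, the two sides have the same zeros. The factors on the right involve different sets of coefficients, so they are pairwise non-proportional and their product divides the left-hand side. The degrees agree, since $\sum_ke_k=e$.

Let $T^{[k]}$ be the tensor obtained from $T$ by deleting the first slice in direction $k$. On the divisor $u^{(k)}_1=0$ we have $\ell_0=\sum_{\alpha\ge1}\omega_\alpha\ell_\alpha$, where $\omega_\alpha=1$ if $\ell_\alpha$ is a slice form in direction $k$, and $\omega_\alpha=0$ otherwise. This has two consequences. First, the restrictions of $\ell_1,\dots,\ell_\rho$ differ by a unimodular change from the forms which define $E(T^{[k]})$. Second, the restrictions of the $h_\alpha$ are obtained from them by the matrix $I-s^{-1}(z_\alpha\omega_\beta)_{\alpha,\beta\ge1}$, whose determinant is $1-s^{-1}\sum_\alpha\omega_\alpha z_\alpha=z^{(k)}_1/s$. Therefore
$$\Res_k(h_1,\dots,h_\rho)=\pm\big(z^{(k)}_1/s\big)^{e_k}\,E(T^{[k]}).$$
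Setting $x=0$ in \eqref{eq:res} and using \eqref{eq:poisson}, we find that, up to a non-zero constant,
$$E(T)\,\chi(0)=T_\one^{\,e}\prod_k\big(z^{(k)}_1\big)^{e_k}\,E(T^{[k]}).$$
By (R2), $\prod_kE(T^{[k]})=\pm\prod_I(\Det T_I)^{\delta(I)}$. Dividing by $E(T)$ gives (b).

(c) The product $E(T)\chi(x)$ is polynomial in $x$ and $z$ by construction, and its coefficients are polynomial in $T$ by \eqref{eq:res}. Let $I$ be a box with $\delta(I)\ge1$, and consider a tensor with $\Det T_I=0$. Extend a singular point of the form of $T_I$ by zeros. All the $\ell_\alpha$ vanish at the resulting point, and so does $u_\one$. Hence the left-hand side of \eqref{eq:res} vanishes. So $E(T)\chi(x)$ is divisible by $\prod_{\delta(I)\ge1}\Det T_I$, and (c) follows from (R2).

(d) In a scaling we may assume that $u^{(k)}_1=1$ for $k\ge2$. This leaves $\rho+1$ unknowns for the $\rho+1$ equations $\ell_\alpha=z_\alpha$. By (a), every root of $\chi$ is the value of $g$ at a solution. By (b), the $2\times2$ determinant of the box $\{1,2\}\times\{1,2\}\times\{1\}\times\dots\times\{1\}$ has exponent $-1$ in $\chi(0)$. So Lemma~\ref{lem:irreducible} applies.
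\end{proof}

The case $d=2$ completes the results of Section~\ref{sec:equation}.

\begin{cor}\label{cor:minimal}
Let $m,n\ge2$, and let $A$ and the margins be generic, subject only to $\sum r_i=\sum c_j$. Then the polynomial \eqref{eq:main} is irreducible of degree $N$ over $\QQ(A,r,c)$, and its roots are exactly the top-left entries of the scalings $X$ of $A$ with these margins. For each such $X$, the kernel of $M(X_{11})$ is the line spanned by $\xi$, and it determines $X$.
\end{cor}

\begin{proof}
The polynomial \eqref{eq:main} has a non-zero constant term and degree at most $N$. By Theorem~\ref{thm:main} and Theorem~\ref{thm:tensor}(a), it vanishes at the roots of $\chi$, which is irreducible of degree $e=N$. So the two polynomials are proportional. In particular the roots are simple, and $M(x)$ has corank one at each of them. The kernel vector with $\xi_{\emptyset,\emptyset}=1$ gives $X_{ij}=a_{ij}\,\xi_{\{i\},\{j\}}$ for $i,j\ge2$. The margins give the other entries.
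\end{proof}

\section{Examples}\label{sec:examples}

\begin{exmp}
For $2\times2$ matrices with arbitrary margins,
$$L=\begin{pmatrix}-s&1\\-r_2c_2&r_2+c_2-s\end{pmatrix},\qquad \det L=r_1c_1 .$$
After division by $a_{11}r_1c_1$, equation \eqref{eq:main} becomes
$$(\det A)\,x^2+\big((r_2+c_2-s)\det A-s\,a_{11}a_{22}\big)\,x+r_1c_1\,a_{11}a_{22}=0 .$$
When all margins are $1$, this is the equation of the introduction.
\end{exmp}

\begin{exmp}\label{ex:33}
Let $m=n=3$ and let all margins be $1$. Order $D$ as $(\emptyset,\emptyset)$, $(2,2)$, $(2,3)$, $(3,2)$, $(3,3)$, $(23,23)$. Then
$$L=\begin{pmatrix}
-3&1&1&1&1&0\\
-1&-1&1&1&0&1\\
-1&1&-1&0&1&-1\\
-1&1&0&-1&1&-1\\
-1&0&1&1&-1&1\\
0&-1&1&1&-1&1
\end{pmatrix},$$
and $\det(\Gamma+xL\Delta)$ is the sextic of Conjecture~\ref{conj:RW}.

Now take the matrix $A$ with $a_{11}=\lambda\ne1$ and all other entries equal to $1$, one of the families of \cite{Na19}. Both $\Delta_{23,23}$ and $\Gamma_{23,23}$ are zero, so the sextic vanishes identically. Theorem~\ref{thm:degenerate} tells us to delete the last row and column, and gives
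$$Q_0(x)=\lambda\,\big(\lambda-(\lambda-1)x\big)^2\,\big(\lambda-3(\lambda-1)x\big)\,\big((\lambda-1)x^2-(2\lambda+1)x+\lambda\big).$$
The entry of the Sinkhorn limit is the root $\big(2\lambda+1-\sqrt{8\lambda+1}\big)/(2\lambda-2)$ of the last factor.
\end{exmp}

\begin{exmp}
Let $A$ be a symmetric $3\times3$ matrix, and write $[I|J]=\det A_{I,J}$. In the order $\emptyset,\{2\},\{3\},\{2,3\}$,
$$B(t)=\begin{pmatrix}
r_1-t^2a_{11}&-t\,a_{12}&-t\,a_{13}&0\\
-t\,r_2a_{12}&r_1a_{22}-t^2[12|12]&0&t\,[12|23]\\
-t\,r_3a_{13}&0&r_1a_{33}-t^2[13|13]&-t\,[13|23]\\
0&t\,r_3[12|23]&-t\,r_2[13|23]&r_1[23|23]-t^2\det A
\end{pmatrix}.$$
Its determinant is a quartic in $x=a_{11}t^2$. The case $r_1=r_2=r_3=1$ is the one studied by elimination in \cite{EZ19}. For $n=10$, Theorem~\ref{thm:symmetric} gives an equation of degree $512$, compared with $48620$ for a general matrix.
\end{exmp}

\begin{exmp}
For the format $2\times2\times2$ we have $\rho=3$, $e=6$ and $\nu=(0,1,2)$. The $6\times6$ matrices $M_\alpha(g)$ come from a linear system of size $24$. Let $H$ be the product of Cayley's hyperdeterminant and the determinants of the three slices which contain $T_{111}$. By Theorem~\ref{thm:tensor}(b), the product of the six values of $X_{111}$ is, up to a constant,
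$$\big(z_1^{(1)}z_1^{(2)}z_1^{(3)}\big)^2\ \frac{T_{111}^5\,T_{122}\,T_{212}\,T_{221}\,T_{222}^2}{H}.$$
\end{exmp}

\section{Final remarks}\label{sec:final}

We have obtained the generic minimal polynomial of an entry of the Sinkhorn limit as a single determinant for matrices, for symmetric matrices and for tensors. Compared with elimination by Gr\"obner bases, these formulas have several useful features.
\begin{itemize}
\item They hold for all sizes and all margins. For matrices, every entry is given in closed form.
\item The kernel carries the scaling factors, so for generic data one root determines the whole limit.
\item Theorem~\ref{thm:tensor}(a) applies to any linear function of the limit, such as the cost of an entropic transport plan.
\end{itemize}
They also have limitations.
\begin{itemize}
\item For special matrices, the equation of Theorem~\ref{thm:degenerate} is non-zero but need not be minimal, as Example~\ref{ex:33} shows.
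\item For $d\ge3$, the matrices $M_\alpha(g)$ are defined by a linear system and require $E(T)\neq0$. The polynomial of Theorem~\ref{thm:tensor}(c) can be specialized to any tensor, but it may then vanish identically.
\end{itemize}
We do not know whether tensors admit a formula like \eqref{eq:main}, in which one matrix depends only on the margins and the others are built from the hyperdeterminants of the boxes.

\end{document}
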